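\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[small,center]{titlesec}
\titlelabel{\thetitle. }
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
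\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MC}{\mathsf{MC}}

\title{A Noncommutative Novodvorskii Theorem and the Oka Principle for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novodvorskii's theorem identifies the $K$-theory of a commutative Banach algebra with that of its Gelfand spectrum. We prove a counterpart for Banach algebras whose irreducible representations have bounded dimension and form finite-dimensional spaces. The spectrum is replaced by the group of virtual characters. Its cohomology is the $E_2$-term of a spectral sequence converging to $K$-theory, and a homomorphism that is a homotopy equivalence on virtual characters is an isomorphism in $K$-theory. For a real or $p$-adic reductive group, the Langlands classification supplies such a homotopy equivalence. Consequently every Banach completion of the truncated convolution algebra whose representations are cut out by a convex set of exponents has the $K$-theory of the reduced $C^*$-algebra.
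\end{abstract}

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$, and let $F$ be the set of $K$-types of length at most some fixed number. Bradd \cite{Bra23} has shown that the Casselman algebra and the reduced $C^*$-algebra, cut down to these $K$-types, satisfy
\begin{equation}\label{eq: bradd}
K_*(\cS(G,F))\xrightarrow{\cong}K_*(C_r^*(G,F)).
\end{equation}
He suggests viewing \eqref{eq: bradd} as an Oka principle, on the model of Novodvorskii's theorem \cite{Nov67} that the Gelfand transform of a commutative Banach algebra is an isomorphism in $K$-theory. His proof, however, determines the fine structure of both algebras, using Delorme's Paley-Wiener theory. Novodvorskii's theorem asks for nothing of the kind. It applies to every commutative Banach algebra, and its only input is the spectrum.

We shall prove a theorem of that sort for noncommutative algebras, and obtain \eqref{eq: bradd} as a special case.

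One must first decide what replaces the spectrum. The space of irreducible representations is not suitable. For $G=\SL(2,\bR)$ and $F=\{0,\pm2\}$ the admissible representations form a connected space, whereas the tempered ones include two isolated points. We use instead the group $R(A)$ of \emph{virtual} characters of a Banach algebra $A$, with the topology that it receives from the dual of $A$. Say that $A$ has \emph{finite type} if it is separable, its irreducible representations have bounded dimension, and those of each dimension form a finite-dimensional space. We impose no condition on the center, on an involution, or on the way reducible representations sit among the irreducible ones. Our main result is that, for algebras of finite type,
\begin{center}
\emph{a homomorphism $A\to B$ that induces a homotopy equivalence\\ $R(B)\to R(A)$ induces an isomorphism $K_*(A)\to K_*(B)$.}
\end{center}
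The homotopies need not come from homomorphisms, and they may turn a representation into a formal difference of representations. More precisely, we attach cohomology groups $H^p(A)$ to $R(A)$ and construct a spectral sequence of Atiyah-Hirzebruch type from $H^*(A)$ to $K_*(A)$.

For a reductive group the required homotopy is easy to describe. By the Langlands classification, the characters $\Theta(P,\tau,\lambda)$ of the standard modules form a basis of the virtual characters. Here $\tau$ is a tempered representation of a Levi subgroup and $\lambda$ is a real exponent. The formula
\begin{equation}\label{eq: scaling}
\Theta(P,\tau,\lambda)\longmapsto\Theta(P,\tau,t\lambda),\qquad 0\le t\le1,
\end{equation}
retracts all virtual characters onto the tempered ones. This proves the analogue of \eqref{eq: bradd} for every Banach completion whose representations are described by a convex set of exponents, such as $L^1(G)$, and the same proof works for $p$-adic groups. One never has to know the image of the Fourier transform.

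The main result is proved in three steps. We first show that the $K$-theory of an arbitrary Banach algebra can be tested fiber by fiber over a finite-dimensional family of central characters. An algebra of finite type may have no useful center, so we next manufacture one. We replace $A$, without changing its $K$-theory, by an algebra fibered over a contractible space $T$, whose fibers are finite-dimensional modulo their radicals. Its $K$-theory is controlled by a sheaf on $T$. Finally we show that the cohomology of this sheaf depends only on $R(A)$.

Several of these ideas have precedents. The first step adapts the proof of Novodvorskii's theorem by Bradd and Higson \cite{BH21}, and uses Laurent splittings as in Bost's Oka principle \cite{Bos90}. It is a $K$-theoretic form of Allan's local principle \cite{All68}; for $C^*$-algebras see Dadarlat \cite{Dad09}. The filtration by dimension is used in the work of Kazhdan, Nistor and Schneider \cite{KNS98} and of Baum and Nistor \cite{BN02} on the periodic cyclic homology of algebras that are finite over an affine center. The latter authors prove invariance under maps that match irreducible representations stratum by stratum; see \cite{GE26} for a recent comparison of periodic cyclic homology for real groups. Solleveld \cite{Sol09} used the Langlands classification to compare the periodic cyclic homology of the Hecke and Schwartz algebras of a $p$-adic group. That virtual characters should be to $K$-theory what ordinary homology is to $K$-homology goes back to Segal \cite{Seg77}, and was developed by Thom \cite{Tho03} for $C^*$-algebras and by Lawson \cite{Law09} for unitary representations of discrete groups. The isomorphism $K_*(L^1(G))\cong K_*(C_r^*(G))$, without truncation, is due to Lafforgue \cite{Laf02}. Our method relies on finite multiplicities, and it does not address the Baum-Connes conjecture with coefficients.

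The theorems are stated in Section \ref{sec: prelim}. Section \ref{sec: ktheory} collects facts on $K$-theory and states a ``Localization Theorem''. Section \ref{sec: characters} treats character cohomology, and Section \ref{sec: resolution} constructs the space $T$. The main theorems are proved in Section \ref{sec: mainproof} and applied to reductive groups in Section \ref{sec: reductive}. The Localization Theorem is proved in Section \ref{sec: localization}.

\section{Preliminaries}\label{sec: prelim}

Banach algebras are complex and need not have a unit, and homomorphisms are continuous. Irreducible means algebraically irreducible and nonzero, and $\Irr(A)$ is the set of classes of irreducible representations of $A$. Cohomology of spaces is \v{C}ech cohomology with integer coefficients.

\subsection{Algebras of finite type}

Let $A$ be a separable Banach algebra. We write
\[X_n=X_n(A)=\{\tr\circ\rho:\ \rho\text{ is a homomorphism }A\to M_n(\bC)\}\subset A^*,\]
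with the weak$^*$ topology. Since $\rho$ may be degenerate, $\{0\}=X_0\subset X_1\subset\cdots$. We identify a finite-dimensional irreducible representation with its character, and write $\widehat A_n\subset X_n$ for the set of those of dimension $n$. Put
\[R_n(A)=X_n-X_n,\qquad R(A)=\bigcup_nR_n(A).\]
Thus $R(A)$ is the free abelian group on $\bigcup_n\widehat A_n$.

\begin{defn}
A separable Banach algebra $A$ has \emph{finite type} if the dimensions of its irreducible representations are bounded, and each $\widehat A_n$ has finite covering dimension.
\end{defn}

The first condition holds whenever $A$ satisfies a polynomial identity.

\begin{defn}
A \emph{character map} $R(B)\to R(A)$ is an additive map that sends each $X_n(B)$ continuously into some $R_m(A)$. A \emph{homotopy} is a family $\psi_t$ of additive maps, $0\le t\le 1$, such that $(t,x)\mapsto\psi_t(x)$ sends each $[0,1]\times X_n(B)$ continuously into some $R_m(A)$.
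\end{defn}

A homomorphism $\phi:A\to B$ gives a character map $\phi^*:R(B)\to R(A)$.

We fix the sequence of topological abelian groups
\[0\to\bZ\to E^0\to E^1\to\cdots\]
given by the iterated bar construction \cite{Mil67}. Here $E^p$ is a contractible countable CW complex, and $E^p\to E^{p+1}$ is a principal bundle over the kernel of the next map.

\begin{defn}
Let $C^p(A)$ be the group of additive maps $R(A)\to E^p$ that are continuous on each $X_n$. The \emph{character cohomology} $H^*(A)$ is the cohomology of the complex $C^\bullet(A)$.
\end{defn}

For commutative $A$ this is the compactly supported cohomology of the Gelfand spectrum (Lemma \ref{lem: graded}). Our main theorems are as follows.

\begin{thm}\label{thm: ss}
Fix $n$. For Banach algebras $A$ of finite type whose irreducible representations have dimension at most $n$, there is a natural spectral sequence, with finitely many nonzero columns,
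\[E_2^{p,q}=\begin{cases}H^p(A)&q\text{ even}\\0&q\text{ odd}\end{cases}\quad\Longrightarrow\quad K_{p+q}(A).\]
\end{thm}

\begin{thm}\label{thm: main}
Let $\phi:A\to B$ be a homomorphism of Banach algebras of finite type. If $\phi^*:R(B)\to R(A)$ is a homotopy equivalence, then $\phi$ induces an isomorphism in $K$-theory.

In particular this is so if $\phi^*$ is bijective and $\Irr(A)\subset\phi^*R_m(B)$ for some $m$.
\end{thm}

Applied to a Gelfand transform, the second statement gives Novodvorskii's theorem for finitely generated algebras, from which the general case follows by a direct limit. Neither the bound $m$ nor the finiteness of the covering dimension can be omitted.

\begin{ex}
Let $\phi:c_0(\bN)\to c_0(\bN,M_2(\bC))$ be given by $\phi(a)_j=\diag(a_j,a_{j-1})$ for $j\ge1$, where $a_0=0$. Then $\phi^*$ is unitriangular, hence bijective. On $K_0$ the map is $e_j\mapsto e_j+e_{j+1}$, which is not onto.
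\end{ex}

\begin{ex}
Let $s$ be the shift on $Y=(S^2)^{\bZ}$, and let $L$ be the Hopf bundle of the zeroth factor. Define
\begin{gather*}
\phi:C(Y)\oplus C(Y)\to\End(1\oplus L\oplus1)\oplus M_2(C(Y)),\\
\phi(a,b)=\bigl(\diag(a,a\circ s,b),\ \diag(a\circ s,b)\bigr).
\end{gather*}
On virtual characters $\phi$ is given by a matrix over $\bZ[s]$ of determinant $1$, so $\phi^*$ is bijective and a bound $m$ exists. But $\phi_*$ is onto only if $x+([L]-1)s^*x=1$ has a solution in $K^0(Y)$. It has none, because the Chern character of $x$ would be nonzero in every even degree.
\end{ex}

\subsection{Reductive groups}

Let $G$ be a real reductive group in the class used in \cite{Bra23}, which contains the real points of all connected reductive groups. Let $F\subset\widehat K$ consist of the $K$-types whose length, in Vogan's sense, is at most a given number. Let $p_F$ be the corresponding idempotent, and put
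\[\cH=p_FC_c^\infty(G)p_F,\qquad C_r^*(G,F)=p_FC_r^*(G)p_F.\]
A \emph{completion} of $\cH$ is a Banach algebra $A$ with a continuous homomorphism $\cH\to A$ that has dense range. We shall see that every completion has finite type, and that $\Irr(A)$ is a subset of the set $\Pi$ of irreducible Harish-Chandra modules $V$ with $p_FV\ne0$.

Let $\fa$ be the real Lie algebra of a maximal split torus, let $W$ be its Weyl group, and fix positive restricted roots, with half-sum $\rho$. Each $V\in\Pi$ has a dominant \emph{Langlands exponent} $\lambda(V)\in\fa^*$, which is zero exactly when $V$ is tempered.

\begin{thm}\label{thm: oka}
Let $\Omega\subset\fa^*$ be a compact, convex, $W$-invariant set containing $0$. Let $A$ be a completion of $\cH$ with
\[\Irr(A)=\{V\in\Pi:\lambda(V)\in\Omega\},\]
and suppose that $\cH\to C_r^*(G,F)$ extends to $A$. Then $A\to C_r^*(G,F)$ induces an isomorphism in $K$-theory.
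\end{thm}

The $p$-adic version is given in Section \ref{sec: padic}. For $g=k_1e^Xk_2$ with $X\in\fa$ and $k_i\in K$, set $\|g\|=e^{|X|}$. Let $\cS_{N,k}(G)$ be the Banach algebra obtained by completing $C_c^\infty(G)$ in the norm
\[\sum_{u,v}\int_G\|g\|^N|L_uR_vf(g)|\,dg,\]
where $u$ and $v$ run over the monomials of degree at most $k$ in a basis of the Lie algebra. Then $\cS_{0,0}(G)=L^1(G)$, and the Casselman algebra is $\cS(G)=\varprojlim\cS_{N,N}(G)$. For the latter we use the $K$-theory of Phillips \cite{Phi91}.

\begin{cor}\label{cor: casselman}
Let $B$ be $\cS(G)$ or one of the algebras $\cS_{N,k}(G)$. Then $p_FBp_F\to C_r^*(G,F)$ and $B\to C_r^*(G)$ induce isomorphisms in $K$-theory.
\end{cor}

\section{Banach algebra $K$-theory and localization}\label{sec: ktheory}

We call a homomorphism a \emph{$K$-equivalence} if it induces an isomorphism in $K$-theory. We use without comment that primitive ideals are closed, that the irreducible representations of a closed ideal are those of the algebra that do not vanish on it, and that $K$-theory commutes with direct limits along contractive homomorphisms. Recall also that $C_0(Y,-)$ preserves surjections, and that restriction of Banach space valued functions to a closed subset of $Y$ is surjective.

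\begin{lem}\label{lem: density}
Let $\theta:A\to B$ have dense range, and suppose that every irreducible representation of $A$ factors through $\theta$. Then $\theta$ is a $K$-equivalence. In particular, an algebra with no irreducible representations has zero $K$-theory.
\end{lem}
\begin{proof}
An element of a unital algebra is invertible if and only if it acts bijectively on every simple module. Hence an element of the unitization $A^+$ is invertible as soon as its image in $B^+$ is. Now apply the density theorem \cite[Th\'eor\`eme A.2.1]{Bos90}.
\end{proof}

A \emph{central multiplier} of $A$ is a bounded linear map $z:A\to A$ with $z(ab)=z(a)b=az(b)$. By Schur's lemma, for $\pi\in\Irr(A)$ there is a scalar $\pi(z)$ with $\pi(za)=\pi(z)\pi(a)$, and $|\pi(z)|\le\|z\|$. Applying this to multiplication by scalar functions, we see that for locally compact $Y$ the irreducible representations of $C_0(Y,A)$ are
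\[(y,\pi):f\mapsto\pi(f(y)),\qquad y\in Y,\ \pi\in\Irr(A).\]

\begin{defn}
Let $z=(z_j)$ be a finite or countable family of commuting central multipliers of $A$. For a family $\zeta=(\zeta_j)$ of scalars, the \emph{fiber} of $A$ at $\zeta$ is
\[A_\zeta=A\Big/\,\overline{\textstyle\sum_j(z_j-\zeta_j)A}.\]
The \emph{support} of $A$ is the closure, in the product topology, of the set of families $\pi(z)=(\pi(z_j))$ with $\pi\in\Irr(A)$.
\end{defn}

The support is compact, and $\Irr(A_\zeta)=\{\pi:\pi(z)=\zeta\}$. In the next theorem, which is proved in Section \ref{sec: localization}, the algebras are arbitrary.

\begin{thm}[Localization Theorem]\label{thm: localization}
Let $\phi:A\to B$ intertwine countable families of commuting central multipliers, and suppose that both supports have finite covering dimension. If $A_\zeta\to B_\zeta$ is a $K$-equivalence for every $\zeta$, then $\phi$ is a $K$-equivalence.
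\end{thm}

\section{Characters and their cohomology}\label{sec: characters}

Each $x\in X_n$ is uniquely a sum of irreducible characters. We write $|x|$ for the sum of their dimensions, and $x\le y$ if $y-x$ is again a sum of irreducible characters. Let $X_n'=X_n\setminus\widehat A_n$. Then $X_1'=\{0\}$, and
\begin{equation}\label{eq: reducible}
X_n'=\bigcup_{0<i<n}(X_i+X_{n-i})\qquad(n\ge2).
\end{equation}

\begin{lem}\label{lem: compact}
The space $X_n$ is compact and metrizable, and $X_n'$ is closed in it. If $A$ has finite type, then $X_n$ is finite-dimensional.
\end{lem}
\begin{proof}
Estimating eigenvalues gives $|x(a)|\le n\|a\|$ for $x\in X_n$. A trace on $A^+$ with value $n$ at $1$ is the character of a semisimple $n$-dimensional representation if and only if it satisfies the Frobenius identity in $n+1$ variables \cite{Pro87,Rou96}. This condition is weak$^*$ closed, and semisimple finite-dimensional representations are continuous. So $X_n$ is compact. It is metrizable because $A$ is separable, and $X_n'$ is closed by \eqref{eq: reducible}.

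The fibers of the addition map $X_i\times X_{n-i}\to X_n$ have at most $2^n$ points. Such a map of compact metrizable spaces has a finite-dimensional image if its domain is finite-dimensional \cite[Section 1.12]{Eng78}. The last assertion follows by induction on $n$.
\end{proof}

We shall repeatedly use that a continuous surjection of compact Hausdorff spaces is a quotient map. For instance, an additive map that is continuous on $X_n$ is continuous on $R_n$. Therefore character maps can be composed, and a character map $R(B)\to R(A)$ induces a map $H^*(A)\to H^*(B)$.

Similarly, the continuous map $[0,1]\times X_k(A)\to X_k(C([0,1],A))$ restricts to a homeomorphism from $[0,1]\times\widehat A_k$ onto the space of $k$-dimensional irreducible representations of $C([0,1],A)$. The same holds for $(0,1]\times\widehat A_k$ and the cone $CA=C_0((0,1],A)$. So these two algebras have finite type if $A$ does.

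Let $Y'$ be a closed subset of a compact metrizable space $Y$. Any continuous map $Y'\to E^p$ is null-homotopic within a finite subcomplex, and so extends to $Y$ by Borsuk's homotopy extension theorem. Let $\cE^p_{Y,Y'}$ be the sheaf on $Y$ of continuous $E^p$-valued maps that vanish on $Y'$. By the extension property and the existence of local sections in the sequence $E^\bullet$,
\begin{equation}\label{eq: soft}
\cE^\bullet_{Y,Y'}\text{ is a soft resolution of the sheaf $\bZ$ on $Y\setminus Y'$, extended by zero.}
\end{equation}
Its global sections therefore compute $H^*(Y,Y')$.

\begin{lem}\label{lem: graded}
Let $C_k^\bullet\subset C^\bullet(A)$ consist of the cochains that vanish on $X_{k-1}$. Restriction to $X_k$ identifies $C_k^\bullet/C_{k+1}^\bullet$ with the global sections of $\cE^\bullet_{X_k,X_k'}$. In particular its cohomology is $H_c^*(\widehat A_k)$.
\end{lem}
\begin{proof}
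Elements of $C_k^p$ vanish on $X_k'$ by \eqref{eq: reducible}, so only surjectivity is in question. Call a map on $X_m$ additive if its value at each character is the sum of its values at the irreducible constituents. A continuous map on $X_k$ that vanishes on $X_k'$ is additive.

Suppose that $c$ is continuous and additive on $X_{m-1}$, where $m>k$. Its additive extension to $X_m'$ is continuous, since by \eqref{eq: reducible} that space is a quotient of $\bigsqcup_iX_i\times X_{m-i}$. Extend it further, continuously, to $X_m$. The result is still additive, because the new points are irreducible. Repeating this for all $m$ gives an element of $C_k^p$.
\end{proof}

\begin{prop}\label{prop: homotopy}
Homotopic character maps between algebras of finite type induce the same map in character cohomology.
\end{prop}
\begin{proof}
Let $\psi_t:R(B)\to R(A)$ be a homotopy, and put $B'=C([0,1],B)$. Define an additive map $\Psi:R(B')\to R(A)$ by $\Psi(t,\sigma)=\psi_t(\sigma)$. It is a character map, because $X_n(B')$ is a quotient of the compact space
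\[\bigsqcup_{n_1+\dots+n_n=n}\ \prod_i\bigl([0,1]\times X_{n_i}(B)\bigr).\]
It remains to show that the evaluations at $0$ and $1$ induce the same map $H^*(B')\to H^*(B)$. Both are left inverse to the map induced by the inclusion of constants $B\to B'$. That inclusion respects the finite filtrations of Lemma \ref{lem: graded}, and on the graded pieces it gives the isomorphisms $H_c^*(\widehat B_k)\to H_c^*([0,1]\times\widehat B_k)$.
\end{proof}

\section{Spreading an algebra over a contractible space}\label{sec: resolution}

Let $A$ have finite type, with irreducible representations of dimension at most $n$. Put
\[T=X_n(CA).\]
By Lemma \ref{lem: compact} this is a finite-dimensional compact metrizable space. One may picture a point of $T$ as a finite collection of irreducible representations of $A$, each placed at a height in $(0,1]$. Let $\iota:X_n(A)\to T$ place a character at height $1$. For $\xi\in T$ and $x\in X_n(A)$, set
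\[S_\xi=\{\pi\in\Irr(A):\iota\pi\le\xi\},\qquad T_x=\{\xi\in T:\iota x\le\xi\}.\]
The set $S_\xi$ is finite. The endomorphisms $b(t)\mapsto b(st)$ of $CA$ contract each $X_m(CA)$ to $0$, and so
\begin{equation}\label{eq: contractible}
T_x=\iota x+X_{n-|x|}(CA)\quad\text{is compact and contractible.}
\end{equation}

\begin{defn}
Let $Y$ be a second countable locally compact Hausdorff space with a continuous map $\xi:Y\to T$. Let $J_Y$ be the closed ideal of those $f\in C_0(Y,A)$ such that $\varrho(f(y))=0$ for every $y\in Y$ and every homomorphism $\varrho:A\to M_n(\bC)$ with $\iota(\tr\varrho)\le\xi(y)$. We put
\[A(Y)=C_0(Y,A)/J_Y.\]
\end{defn}

This is contravariant for proper maps over $T$. It is also natural in $A$. Indeed, a homomorphism $A\to B$ gives a map $X_n(CB)\to X_n(CA)$, and then a homomorphism $A(Y)\to B(Y)$ for each space $Y$ over $X_n(CB)$. This is why we allow $\varrho$ to be non-semisimple.

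\begin{lem}\label{lem: irreps}
The irreducible representations of $A(Y)$ are the $(y,\pi)$ with $\pi\in S_{\xi(y)}$.
\end{lem}
\begin{proof}
These vanish on $J_Y$. Suppose that $\pi\notin S_{\xi(y_0)}$. By the Chinese remainder theorem there is $b\in CA$ that vanishes in all irreducible constituents of $\xi(y_0)$ and satisfies $\pi(b(1))=1$. Let $\chi_y$ be the characteristic polynomial of $b$ in an $n$-dimensional representation with character $\xi(y)$. Its coefficients are polynomials in the numbers $\xi(y)(b^j)$, so they are continuous in $y$. With $a=b(1)$, put
\[f(y)=\bigl(a\,\chi_y(a)\bigr)^n\in A.\]
If $\iota(\tr\varrho)\le\xi(y)$, then each nonzero eigenvalue of $\varrho(a)$ is a root of $\chi_y$. So $\varrho(a\chi_y(a))$ is nilpotent and $\varrho(f(y))=0$. On the other hand $\chi_{y_0}(a)=a^n$, so $\pi(f(y_0))=1$. Multiplying $f$ by a cutoff function gives an element of $J_Y$ on which $(y_0,\pi)$ is nonzero.
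\end{proof}

The next two propositions say that passing from $A$ to $A(T)$ loses neither the $K$-theory nor the character cohomology.

\begin{prop}\label{prop: Kres}
The inclusion of constant functions $A\to A(T)$ is a $K$-equivalence.
\end{prop}
\begin{proof}
Write $B=A(T)$. In either algebra, let $I_k$ be the intersection of the kernels of the irreducible representations of dimension at most $k$, with $I_0$ the whole algebra. By Lemma \ref{lem: irreps}, $I_k(A)$ is mapped into $I_k(B)$. The ideals $I_n$ have no irreducible representations. By Lemma \ref{lem: density} and the five lemma, it suffices to treat the maps
\[A^k=I_{k-1}(A)/I_k(A)\longrightarrow B^k=I_{k-1}(B)/I_k(B),\qquad 1\le k\le n.\]

The standard polynomial of degree $2j$ is an identity of $M_m(\bC)$ exactly when $m\le j$, by the Amitsur-Levitzki theorem \cite{Row80}. So an irreducible representation of dimension greater than $j$ does not vanish on $I_j$. It follows that the irreducible representations of $A^k$ and $B^k$ are the $k$-dimensional ones of $A$ and $B$. By construction, they separate the elements of these subquotients.

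Let $(z_j)$ be a dense sequence in the center of $A^k$. The image of $z_j$ in $B^k$ is scalar in every irreducible representation, hence central. Characters in $X_k$ vanish on $I_k(A)$, and those in $X_k'$ vanish on $I_{k-1}(A)$. So we have a continuous map
\[X_k/X_k'\to\bC^{\bN},\qquad x\mapsto\bigl(x(z_j)/k\bigr)_j,\]
which sends $\pi\in\widehat A_k$ to $\pi(z)$ and the base point to $0$.

This map is injective. To see this, take a central polynomial for $M_k(\bC)$, that is, a noncommutative polynomial without constant term whose values on $M_k(\bC)$ are scalars, not all zero \cite{Row80}. Its values on $A^k$ are central. Given $\pi\in\widehat A_k$, we can choose its arguments so that its value is nonzero in $\pi$, and we can choose them in the kernel of any other given $\pi'\in\widehat A_k$. Hence the supports of $A^k$ and $B^k$ lie in a copy of the one-point compactification of $\widehat A_k$, which is finite-dimensional.

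We now compare fibers. If $\zeta$ is not of the form $\pi(z)$, neither fiber has an irreducible representation. If $\zeta=\pi(z)$, then $\pi$ gives surjections
\[A^k_\zeta\to M_k(\bC),\qquad B^k_\zeta\to C(T_\pi,M_k(\bC)),\]
through which all irreducible representations factor. They are $K$-equivalences by Lemma \ref{lem: density}, and so is $M_k(\bC)\to C(T_\pi,M_k(\bC))$ by \eqref{eq: contractible}. The Localization Theorem completes the proof.
\end{proof}

For $0\le k\le n$, define
\[\Sigma_k=\{(\xi,x)\in T\times X_k:\iota x\le\xi\},\]
and let $\Sigma_k'$ be the part lying over $X_k'$. These spaces are compact, since the condition reads $\xi-\iota x\in T$. The projection $q:\Sigma_n\to T$ has finite fibers. Let $\cK$ be the sheaf on $T$ whose sections over $U$ are the continuous maps $q^{-1}(U)\to\bZ$ that are additive in $x$.

\begin{prop}\label{prop: Hres}
Evaluation identifies the stalk $\cK_\xi$ with the group of functions $S_\xi\to\bZ$. There is a natural isomorphism $H^*(A)\cong H^*(T,\cK)$.
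\end{prop}
\begin{proof}
Define sheaves $\cC^p$ in the same way as $\cK$, with $E^p$ in place of $\bZ$. Filter them by vanishing on $\Sigma_{k-1}$. We claim that the $k$th graded piece is
\[q_*\cE^p_{\Sigma_k,\Sigma_k'}.\]
Indeed, for $m\ge2$ the space $\Sigma_m'$ is the image of the compact space of triples $(\xi,x,x')$ with $x\in X_i$, $x'\in X_{m-i}$ and $\iota(x+x')\le\xi$, where $0<i<m$. So the extension argument of Lemma \ref{lem: graded} applies over any compact neighborhood in $T$.

As $q$ is proper with finite fibers, $q_*$ is exact and preserves softness. By \eqref{eq: soft}, each graded piece of $\cC^\bullet$ is a soft resolution of a sheaf whose stalk at $\xi$ consists of the functions $S_\xi\cap\widehat A_k\to\bZ$. Hence $\cC^\bullet$ is a soft resolution of $\cK$, and $\cK_\xi$ is as stated.

Pullback along $(\xi,x)\mapsto x$ is a filtered map $C^\bullet(A)\to\Gamma(T,\cC^\bullet)$. On the graded pieces it induces
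\[H^*(X_k,X_k')\to H^*(\Sigma_k,\Sigma_k').\]
The fibers of $\Sigma_k\to X_k$ are the contractible spaces $T_x$, so this map is an isomorphism by the Vietoris-Begle theorem.

Finally, a homomorphism $\phi:A\to B$ gives the map $(\xi,x)\mapsto(\phi^*\xi,\phi^*x)$ from $\Sigma_n(B)$ to $\Sigma_n(A)$. It induces a map of the resolutions $\cC^\bullet$ that is compatible with pullback. This proves naturality.
\end{proof}

\section{Proof of Theorems \ref{thm: ss} and \ref{thm: main}}\label{sec: mainproof}

We keep the notation of Section \ref{sec: resolution}, and write $h^j(Y)=K_j(A(Y))$, with $j$ taken modulo $2$. We first check that $h$ is a cohomology theory for spaces over $T$.

\begin{lem}\label{lem: theory}
\begin{enumerate}[label=(\roman*)]
\item Proper maps that are properly homotopic over $T$ induce the same map on $h^*$, and $h^{p+j}(Y\times\bR^p)=h^j(Y)$.
\item A closed subset $Y'\subset Y$ gives a natural $6$-term exact sequence relating $h^*(Y\setminus Y')$, $h^*(Y)$ and $h^*(Y')$.
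\item The sheaf on $T$ associated with $U\mapsto h^j(\overline U)$ is naturally isomorphic to $\cK$ for $j=0$, and is zero for $j=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the identity $A(Y\times Z)=C_0(Z,A(Y))$, where $Y\times Z$ maps to $T$ through $Y$.

For (ii), let $N$ be the kernel of the surjection $A(Y)\to A(Y')$, and let $N_0\subset N$ be the closure of the image of $A(Y\setminus Y')$. Both are closed ideals. By Lemma \ref{lem: irreps}, the irreducible representations of $N$, of $N_0$ and of $A(Y\setminus Y')$ are the same, namely those $(y,\pi)$ with $y\notin Y'$ and $\pi\in S_{\xi(y)}$. By Lemma \ref{lem: density}, the map $A(Y\setminus Y')\to N_0$ is a $K$-equivalence and $K_*(N/N_0)=0$. So $K_*(N)=h^*(Y\setminus Y')$.

For (iii), the direct limit of $A(\overline U)$ over the neighborhoods $U$ of $\xi$ is a quotient of $A(T)$, and its irreducible representations are the $(\xi,\pi)$ with $\pi\in S_\xi$. It therefore surjects onto $\bigoplus_{\pi\in S_\xi}M_{|\pi|}(\bC)$, and Lemma \ref{lem: density} applies. So the stalk for $j=1$ vanishes, and the stalk for $j=0$ is identified, by taking ranks, with the functions $S_\xi\to\bZ$.

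Now let $e$ be an idempotent matrix over $A(\overline U)^+$ with scalar part $e_0$. The function
\[(\xi,x)\mapsto\sum_ix\bigl((e-e_0)_{ii}(\xi)\bigr)\]
on $q^{-1}(U)$ is continuous, integer valued and additive in $x$. This defines a natural map from the sheaf for $j=0$ to $\cK$. By Proposition \ref{prop: Hres}, it is an isomorphism on stalks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ss}]
We apply Segal's construction \cite[Section 5]{Seg68} to $h$. Let $\cU=(Y_i)$ be a finite family of closed subsets of $T$ whose interiors cover $T$. For a simplex $\sigma$ of its nerve $N_\cU$, put $Y_\sigma=\bigcap_{i\in\sigma}Y_i$, and set
\[T_\cU=\bigcup_\sigma Y_\sigma\times|\sigma|\subset T\times|N_\cU|.\]
The fiber of $T_\cU\to T$ over $\xi$ is a simplex $\Delta_\xi$.

Choose finitely many continuous functions that separate the points of $T$, and regard them as central multipliers of $A(T)$ and $A(T_\cU)$. By Lemmas \ref{lem: density} and \ref{lem: irreps}, the fibers of these algebras at $\xi$ are $K$-equivalent to $A(\{\xi\})$ and $A(\{\xi\}\times\Delta_\xi)$, and the fibers at points outside $T$ have zero $K$-theory. The Localization Theorem and Proposition \ref{prop: Kres} give
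\[K_*(A)\cong h^*(T)\cong h^*(T_\cU).\]

Filter $T_\cU$ by the preimages of the skeleta of the nerve. The $p$th stratum is the disjoint union of the spaces $Y_\sigma\times\bR^p$ over the $p$-simplices $\sigma$. By Lemma \ref{lem: theory}(i) and (ii), we obtain a spectral sequence converging to $K_*(A)$ whose $E_1$-term is the \v{C}ech complex
\[E_1^{p,q}=\bigoplus_{\dim\sigma=p}h^q(Y_\sigma).\]
A refinement of covers induces a map of spectral sequences, which is independent of choices from $E_2$ onward and is the identity on $K_*(A)$. Covers whose nerve has dimension at most $\dim T$ are cofinal. So the direct limit has finitely many nonzero columns, and it converges to $K_*(A)$ with a finite filtration. By Lemma \ref{lem: theory}(iii), its $E_2$-term is $H^p(T,\cK)$ for even $q$ and zero for odd $q$. Proposition \ref{prop: Hres} identifies $H^p(T,\cK)$ with $H^p(A)$.

For a homomorphism $A\to B$, pull covers back along $X_n(CB)\to X_n(CA)$. This gives a map of spectral sequences, and the identifications just made are natural.
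\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: homotopy}, $\phi$ induces an isomorphism $H^*(A)\to H^*(B)$. Apply Theorem \ref{thm: ss} with an $n$ that serves for both algebras, and compare the two spectral sequences.

Under the second hypothesis, $\phi^*$ is injective on the compact set $R_{km}(B)$, and the image of that set contains $X_k(A)$. So the inverse of $\phi^*$ is a character map.
\end{proof}

\section{Proof of Theorem \ref{thm: oka}}\label{sec: reductive}

\subsection{Representation theory background}

Let $P=LN$ be a standard parabolic subgroup. Let $\fa_P\subset\fa$ be the split part of the center of the Lie algebra of $L$, and let $\fa^*_{P,+}\subset\fa_P^*$ be the open positive chamber. For a tempered representation $\tau$ of $L$ of finite length and $\lambda\in\fa_P^*$, we write $I(P,\tau,\lambda)=\Ind_P^G(\tau\otimes e^\lambda)$, and $\Theta(P,\tau,\lambda)$ for the restriction of its character to $\cH$. The triple is a \emph{Langlands datum} if $\tau$ is irreducible and $\lambda\in\fa^*_{P,+}$. We need the following facts.

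\begin{enumerate}[label=(R\arabic*)]
\item The map $V\mapsto p_FV$ is a bijection from $\Pi$ onto the continuous finite-dimensional irreducible representations of $\cH$. There are constants $d$ and $\ell$ such that $\dim p_FV\le d$, such that $\dim p_FI(P,\tau,\lambda)\le d$ for irreducible $\tau$, and such that at most $\ell$ elements of $\Pi$ share an infinitesimal character. These bounds come from Harish-Chandra's subquotient theorem, and hold for any finite set of $K$-types \cite{War72}. The irreducible representations of $C_r^*(G)$ are the tempered ones \cite{CHH88}.

\item For a Langlands datum, $I(P,\tau,\lambda)$ has a unique irreducible quotient $J(P,\tau,\lambda)$, whose exponent is $\lambda$ by definition. Each irreducible Harish-Chandra module arises from exactly one datum. The quotient $J(P,\tau,\lambda)$ occurs once in $I(P,\tau,\lambda)$, and the other constituents have exponents in $\conv(W\lambda)$ of strictly smaller norm \cite[IV.4]{BW00}.

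\item The module $J(P,\tau,\lambda)$ contains a minimal $K$-type of $I(P,\tau,\lambda)$ \cite[Chapter 6]{Vog81}. By our choice of $F$, it lies in $\Pi$ whenever $p_FI(P,\tau,\lambda)\ne0$.

\item Let $F_L$ be the set of $(K\cap L)$-types that occur in $F$. The constant term $f\mapsto f^{(P)}$ maps $\cH$ into $p_{F_L}C_c^\infty(L)p_{F_L}$, and
\[\Theta(P,\tau,\lambda)(f)=\tr\tau\bigl(e^\lambda f^{(P)}\bigr).\]
This is the induced character formula \cite[Chapter X]{Kna01}.
\end{enumerate}

\begin{lem}
Every completion $A$ of $\cH$ has finite type, and $\Irr(A)\subset\Pi$.
\end{lem}
\begin{proof}
The algebra $A$ is separable. The representations $p_FV$ separate the elements of $\cH$, so $\cH$ and $A$ satisfy the standard identity of degree $2d$. By Jacobson's density theorem, the irreducible representations of $A$ have dimension at most $d$. They lie in $\Pi$ by (R1).

The infinitesimal character of $\pi\in\widehat A_k$ takes the value $\tr\pi(L_zf)/\tr\pi(f)$ at a central element $z$ of the enveloping algebra, for any $f\in\cH$ with $\tr\pi(f)\ne0$. So it defines a continuous map with finite fibers from $\widehat A_k$ to an affine space. The dimension of that space bounds the dimension of each compact subset of $\widehat A_k$ \cite[Section 1.12]{Eng78}, and hence that of the $\sigma$-compact space $\widehat A_k$.
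\end{proof}

\subsection{Scaling the exponents}

\begin{proof}[Proof of Theorem \ref{thm: oka}]
Let $\phi:A\to C_r^*(G,F)$ be the given homomorphism. By Theorem \ref{thm: main}, it suffices to show that $\phi^*$ is a homotopy equivalence.

Consider the Langlands data with $\lambda\in\Omega$ and $J(P,\tau,\lambda)\in\Pi$. By (R2) and the convexity of $\Omega$, their characters $\Theta(P,\tau,\lambda)$ lie in $R(A)$. They are related to the irreducible characters by a unitriangular matrix, with blocks of size at most $\ell$ and with at most $d$ constituents in each standard module. Hence they form a basis of $R(A)$, and each irreducible character is a sum of at most $d^\ell$ of them, taken with signs. Define an additive map $\psi_t:R(A)\to R(A)$ on this basis by \eqref{eq: scaling}.

To prove continuity we place the basis in a compact family. Choose $m$ that bounds the dimensions of the irreducible representations of all the algebras $C_r^*(L,F_L)$, and put
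\[\cP=\bigsqcup_P\ X_m\bigl(C_r^*(L,F_L)\bigr)\times\bigl(\Omega\cap\overline{\fa^*_{P,+}}\bigr).\]
This is a compact space, and it is preserved by $\lambda\mapsto t\lambda$. We regard the first coordinate as a sum of irreducible tempered representations of $L$. By Frobenius reciprocity, $\cP$ contains all the Langlands data considered above.

Let $(P,\tau,\lambda)\in\cP$. There is a unique standard $Q\supset P$ with $\lambda\in\fa^*_{Q,+}$. The representation of the Levi subgroup of $Q$ that is unitarily induced from $\tau$ is a finite sum of irreducible tempered representations $\tau_i$. Induction in stages gives
\[\Theta(P,\tau,t\lambda)=\sum_i\Theta(Q,\tau_i,t\lambda)\qquad\text{for all }t.\]
Each $(Q,\tau_i,\lambda)$ is a Langlands datum. If its quotient is not in $\Pi$, then the $i$th term vanishes for every $t$, by (R3) and because the restriction to $K$ does not depend on $t$. The other terms are basis elements when $t=1$. We conclude that $\Theta$ maps $\cP$ into $X_{md}(A)$, and that
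\begin{equation}\label{eq: onP}
\psi_t\Theta(P,\tau,\lambda)=\Theta(P,\tau,t\lambda)\qquad\text{on all of }\cP.
\end{equation}
The map $\Theta:\cP\to X_{md}(A)$ is continuous by (R4), since $X_{md}(A)$ is bounded and $\cH$ is dense in $A$.

Fix $k$ and put $r=kd^\ell$. The set of those $(\alpha_i,\beta_i)_{i\le r}\in\cP^{2r}$ for which
\[\sum_i\bigl(\Theta(\alpha_i)-\Theta(\beta_i)\bigr)\in X_k(A)\]
is compact, and it maps onto $X_k(A)$. By \eqref{eq: onP}, the map $(t,x)\mapsto\psi_t(x)$ becomes continuous, with values in $R_{rmd}(A)$, when pulled back along this quotient map. So $\psi_t$ is a homotopy.

Now $\psi_1$ is the identity. The map $\psi_0$ sends $X_k(A)$ into $\phi^*R_{rmd}(C_r^*(G,F))$, and $\phi^*$ is injective. So $\psi_0=\phi^*\psi$ for a character map $\psi$. Finally $\psi\phi^*$ is the identity, because a tempered $V\in\Pi$ is its own standard module $I(G,V,0)$.
\end{proof}

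\begin{ex}
Let $G=\SL(2,\bR)$ and $F=\{0,\pm2\}$. Write $\Theta_\nu$ for the character of the spherical principal series, with $\rho=1$, and $D_\pm$ for the characters of the two discrete series that meet $F$. The trivial character is $\Theta_1-D_+-D_-$. The homotopy moves it along the path $\Theta_t-D_+-D_-$, which for $t<1$ does not consist of characters of representations.
\end{ex}

\subsection{The Casselman algebra}

\begin{lem}\label{lem: spectrum}
The irreducible representations of $p_F\cS_{N,k}(G)p_F$ are the $V\in\Pi$ whose exponent lies in $\Omega_N=\conv(W\rho)+\{\mu\in\fa^*:|\mu|\le N\}$.
\end{lem}
\begin{proof}
If the $K$-finite matrix coefficients of $V$ are $O(\|g\|^N)$, then $p_FV$ extends to the completion. Conversely, suppose that it extends. Choose $f\in\cH$ that acts as the identity on $p_FV$. The norm of $f*\delta_g*f$ is $O(\|g\|^N)$, so the coefficients between vectors of $p_FV$ satisfy that bound. All other $K$-finite coefficients are obtained from these by convolving with test functions, so they satisfy it too.

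Write $V=J(P,\tau,\lambda)$. We use the two estimates that underlie the Langlands classification \cite[Chapter VII]{Kna01}. First, the $K$-finite coefficients of $I(P,\tau,\lambda)$ are bounded by multiples of the spherical function $\varphi_\lambda$. We have $\varphi_{\lambda'+\mu}(g)\le\|g\|^{|\mu|}\varphi_{\lambda'}(g)$, and $\varphi_{\lambda'}\le1$ for $\lambda'\in\conv(W\rho)$ \cite{HJ69}. So the bound holds if $\lambda\in\Omega_N$.

Second, $V$ has a $K$-finite coefficient $c$ such that $e^{-t(\lambda-\rho)(Z)}c(e^{tZ})$ has a nonzero limit as $t\to\infty$, for $Z$ in the positive chamber of $\fa_P$. So the bound implies $\lambda(Z)\le\rho(Z)+N|Z|$ on the closure of that chamber. Let $X\in\fa$ be dominant, and let $Z$ be its average over the Weyl group of $L$. Then $Z$ lies in this closure, and
\[\lambda(X)=\lambda(Z)\le\rho(Z)+N|Z|\le\rho(X)+N|X|.\]
The right side is the support function of $\Omega_N$ at $X$. As $\lambda$ is dominant, it follows that $\lambda\in\Omega_N$.
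\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: casselman}]
For $B=\cS_{N,k}(G)$, the first assertion follows from Theorem \ref{thm: oka} and Lemma \ref{lem: spectrum}. The second follows by enlarging $F$, since the union of the algebras $p_FBp_F$ is dense in $B$, and likewise for $C_r^*(G)$. In particular, the connecting maps in the inverse systems that define $\cS(G)$ and $p_F\cS(G)p_F$ are $K$-equivalences. The remaining case now follows from the Milnor sequence \cite[Theorem 6.5]{Phi91}.
\end{proof}

\subsection{$p$-adic groups}\label{sec: padic}

Let $G$ be the group of points of a connected reductive group over a nonarchimedean local field, and let $K$ be a special maximal compact subgroup. There are arbitrarily small open normal subgroups $U\subset K$ such that the smooth representations generated by their $U$-fixed vectors form a finite product of Bernstein blocks \cite{Ber84}. Fix one. Let $p_U$ be its averaging idempotent, put $\cH=p_UC_c^\infty(G)p_U$, and let $\Pi$ be the set of irreducible smooth representations with a nonzero $U$-fixed vector.

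\begin{thm}
Theorem \ref{thm: oka} holds in this setting, with $p_UC_r^*(G)p_U$ in place of $C_r^*(G,F)$.
\end{thm}
\begin{proof}
The proof above used (R1)--(R4) and the formal properties of parabolic induction. Here $\cH$ is a finite module over its finitely generated center \cite{Ber84}, and the same holds for the Levi subgroups. This gives the bounds in (R1), with the Bernstein center in place of the center of the enveloping algebra. For (R2) see \cite[XI.2]{BW00}. The conclusion of (R3) holds because all constituents of $I(P,\tau,\lambda)$ lie in one Bernstein block. The formula in (R4) holds with $p_{U\cap L}$ in place of $p_{F_L}$.
\end{proof}

\section{Proof of the Localization Theorem}\label{sec: localization}

We use the Mayer-Vietoris theorem of \cite{BH21}, which is a consequence of Cartan's lemma. It states that if $B_1\to D$ and $B_2\to D$ are homomorphisms of Banach algebras with dense ranges, and the two ranges add up to $D$, then there is a $6$-term exact sequence
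\[\cdots\to K_j(B_1\times_DB_2)\to K_j(B_1)\oplus K_j(B_2)\to K_j(D)\to\cdots.\]

\subsection{One multiplier}

Let $u$ be an invertible central multiplier of a Banach algebra $M$. For a compact interval $I\subset\bR$, possibly a point, let $\cL_I$ be the Banach algebra of Laurent series $\sum a_kw^k$ over $M$ with norm $\sum_k\|a_k\|\max_{s\in I}e^{ks}$. Put
\[M[I]=\cL_I\big/\,\overline{(w-u)\cL_I}.\]
The image of $M$ is dense in $M[I]$. In an irreducible representation of $\cL_I$, the multiplier $w$ acts by a scalar $c$ with $\log|c|\in I$, and the representation factors through evaluation at $c$. Therefore
\begin{equation}\label{eq: annulus}
\Irr(M[I])=\{\pi\in\Irr(M):\log|\pi(u)|\in I\}.
\end{equation}

\begin{lem}\label{lem: one}
If $K_*(M[\{s\}])=0$ for all $s\in\bR$, then $K_*(M)=0$.
\end{lem}
\begin{proof}
Let $I=I_1\cup I_2$, where $I_1=[a,s]$ and $I_2=[s,b]$. Separating nonnegative from negative powers, we can write any $r\in\cL_{\{s\}}$ as $r_1-r_2$, with $r_i\in\cL_{I_i}$ and $\|r_i\|\le\|r\|$. So the Mayer-Vietoris theorem applies to
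\[Q=M[I_1]\times_{M[\{s\}]}M[I_2].\]

We claim that $M[I]\to Q$ has dense range. Represent an element of $Q$ by $f_i\in\cL_{I_i}$. There is a Laurent polynomial $g$ such that $r=f_1-f_2-(w-u)g$ is as small as we please in $\cL_{\{s\}}$. Splitting $r$ as above, we get
\[f_1-(w-u)g-r_1=f_2-r_2\in\cL_{I_1}\cap\cL_{I_2}=\cL_I,\]
and the image of this series in $Q$ is close to the given element. By \eqref{eq: annulus} and Lemma \ref{lem: density}, $M[I]\to Q$ is a $K$-equivalence. Our hypothesis now shows that
\[K_*(M[I])\to K_*(M[I_1])\oplus K_*(M[I_2])\]
is injective.

For large $I$, the map $M\to M[I]$ is a $K$-equivalence, again by \eqref{eq: annulus} and Lemma \ref{lem: density}. By repeated bisection, a nonzero class in $K_*(M)$ would stay nonzero in $K_*(M[I^j])$ for a nested sequence of intervals $I^j$ that shrinks to a point $s$. But the quotient norms can be computed using Laurent polynomials, so $M[\{s\}]=\varinjlim M[I^j]$. This contradicts the continuity of $K$-theory.
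\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm: localization}]
Let $M=\MC(\phi)$ be the mapping cone, an extension of $A$ by $C_0((0,1),B)$. The multipliers act on $M$, and its support is the union of the two supports. The fiber $M_\zeta$ surjects onto the mapping cone of $A_\zeta\to B_\zeta$, and all its irreducible representations factor through this surjection. By Lemma \ref{lem: density}, it therefore suffices to prove the following statement:
\begin{quote}
if $M$ has finite-dimensional support and $K_*(M_\zeta)=0$ for all $\zeta$, then $K_*(M)=0$.
\end{quote}

Suppose first that the family is finite, say $z_1,\dots,z_k$. Apply Lemma \ref{lem: one} in turn to the $2k$ multipliers $e^{z_j}$ and $e^{iz_j}$, each of which acts on the algebras formed from the earlier ones. We are reduced to showing that $K_*(M')=0$, where $M'$ is obtained from $M$ by prescribing the logarithms of the absolute values of all $2k$ multipliers. This amounts to prescribing the real and imaginary parts of a point $\zeta\in\bC^k$, and $\Irr(M')=\Irr(M_\zeta)$ by \eqref{eq: annulus}. Evaluating the Laurent variables at $e^{\zeta_j}$ and $e^{i\zeta_j}$ gives a surjection $M'\to M_\zeta$, which is a $K$-equivalence by Lemma \ref{lem: density}. This proves the statement, and hence the theorem, for finite families.

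Now let the family be infinite. For $k\le\infty$, let $\Delta_k$ be the product of the closed discs of radius $\|z_j\|$ over $j\le k$, with coordinate functions $\zeta_j$. Put
\[M^k=C(\Delta_k,M)\Big/\,\overline{\textstyle\sum_{j\le k}(z_j-\zeta_j)C(\Delta_k,M)}.\]
For finite $k$, consider the inclusion of constants $M\to M^k$ and the family $z_1,\dots,z_k$. The map on fibers is an isomorphism at each point of $\Delta_k$, and both fibers vanish elsewhere. By the finite case, $M\to M^k$ is a $K$-equivalence. Since $M^\infty=\varinjlim M^k$, so is $M\to M^\infty$.

All continuous functions on $\Delta_\infty$ act on $M^\infty$ as central multipliers. The support of $M$ is a finite-dimensional compact subset of $\Delta_\infty$, so it embeds in a Euclidean space. Hence there are $f_1,\dots,f_m\in C(\Delta_\infty)$ that separate its points. Consider a fiber of $M^\infty$ for this finite family. Either it has no irreducible representations, or they all lie over a single point $\zeta$ of the support. In the second case, evaluation at $\zeta$ is a surjection onto $M_\zeta$ through which they all factor. In both cases the fiber has zero $K$-theory, by Lemma \ref{lem: density}. The finite case gives $K_*(M^\infty)=0$, and so $K_*(M)=0$.
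\end{proof}

\end{document}
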